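# Stable recovery of a potential on a metric graph with cycles from its boundary response

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waves on a compact metric graph with Kirchhoff conditions are excited and observed at its boundary vertices only. The graph is simple, and each edge lies on a simple path between two boundary vertices. The number of cycles and the valences are arbitrary. For an open set of edge lengths of full measure, we prove that the response on a finite time interval determines the potential with a Hölder estimate, provided the Dirichlet spectra of the edges are polynomially separated. The exponent tends to 1 as the smoothness grows. The proof rests on a Lipschitz estimate for local invariants, which holds for all summable potentials.

Bibliography: 21 items.

## 1. Introduction

### 1.1. About the work

The boundary control method [1] recovers a medium by producing prescribed waves inside it. On a metric tree this can be done from the boundary, and the inverse problem is solved [2]. On a graph with cycles, boundary controllability is lost. M. I. Belishev, N. Wada and A. V. Kaplun [3], [4] developed the eikonal algebra with a view to the inverse problem in this case.

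The present paper deals with that inverse problem for the wave equation with a potential. We show that the lack of controllability prevents neither uniqueness nor stability. The eikonal algebra is not used. The main tool is the algebra of Laurent polynomials which describes waves of high frequency.

### 1.2. Inverse problem

Let $\Omega$ be a compact connected metric graph with edges $E$, lengths $l=(l_e)$ and total length $L$. Its vertices are the boundary vertices $\Gamma$, of valence $1$, and the interior vertices $V\neq\varnothing$, of valence $\mu(v)\ge3$. A *boundary path* is a simple path joining two different boundary vertices.

Throughout, $\Omega$ is *admissible*: it has no loops or multiple edges, and every edge lies on a boundary path. For example, take any simple 2-connected graph with valences at least 3 and attach boundary edges at two different vertices.

For a real potential $q\in L_1(\Omega)$ consider the system
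$$
u_{tt}-u_{xx}+qu=0,\qquad u|_{t=0}=u_t|_{t=0}=0,\qquad u=f\ \text{ on }\Gamma\times[0,T].
$$
At interior vertices $u$ is continuous and its outgoing derivatives sum to zero. The *response operator* $R^T$ acts in $L_2(\Gamma\times[0,T])$ and takes $f$ to the derivatives of $u$ at $\Gamma$. The problem is to recover $q$ from $R^T$. Objects related to a second potential $\tilde q$ carry a tilde.

We call $q$ *non-resonant* if the Dirichlet spectra of different edges are disjoint. We call it *$\tau$-separated* if $|\lambda-\lambda'|\ge c(1+|\lambda|)^{-\tau}$, with some $c>0$, for Dirichlet eigenvalues $\lambda,\lambda'$ of different edges. By the Borel–Cantelli lemma, any $q$ becomes 1-separated after the addition of almost any edgewise constant function.

### 1.3. Results and comments

For every admissible graph there is an open set $\mathscr L$ of length vectors which contains all rationally independent ones. In particular, it has full measure, and vectors with commensurable lengths are dense in it. Let $l\in\mathscr L$ and $T>2L$.

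The main result (Theorem 3) is the estimate
$$
\|q-\tilde q\|_{L_2(\Omega)}\le C\,\|R^T-\tilde R^T\|^{\theta},\qquad \theta=\Big(\frac m{m+b}\Big)^3 .
$$
Here $q,\tilde q$ lie in a bounded set of the edgewise Sobolev space $H^m$, $m\ge1$. Only $q$ has to be separated, and $b$ does not depend on $m$.

A non-resonant potential is determined by $R^T$ among all summable potentials (Theorem 2). With no condition on the spectra, $R^T$ determines one explicit function per edge with a Lipschitz estimate, and this describes all potentials with a given response (Theorem 1). For rationally independent lengths the graph is recovered too (Corollary 2).

For trees, uniqueness is due to Belishev [2], B. M. Brown and R. Weikard [5], V. A. Yurko [6], and S. A. Avdonin and P. Kurasov [7]. N. P. Bondarenko [8] proved stability for trees and for a graph with one loop. Yurko [9] treats arbitrary compact graphs by means of additional spectra. Avdonin and J. Edward [10] treat a ring with an interior observation.

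The closest results are those of Kurasov [11, Ch. 21–23], from whom we take the non-resonance condition. They concern graphs with one cycle, graphs that fall into trees when cut at the accessible vertices, or data with variable magnetic fluxes. Equilateral lattices with symmetric potentials are studied in [12]. For the recovery of the graph itself, see [13], [14] for rationally independent lengths and [15] for commensurable ones.

The proof borrows several ideas. The phases $e^{ikl_e}$ are treated as independent variables, as in [16]. The special role of balanced vertices is known from E. B. Davies and A. Pushnitski [17]. Heights of subspaces [18] and Siegel's lemma come from Diophantine approximation. The passage to high frequencies follows the method of limit operators [19].

Section 2 introduces a gauge group which preserves the data. Section 3 shows that any space of solutions of the linearized problem which properly contains the gauge directions has positive height. Section 4 converts this into a Liouville theorem and then into the Lipschitz estimate. Section 5 removes the gauge.

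## 2. Boundary data

### 2.1. Weyl matrix

For an edge $e$ directed from $v$ to $v'$, let
$$
U_e(k)=\begin{pmatrix}c_{ev}&s_e\\ *&c_{ev'}\end{pmatrix}\in SL_2
$$
carry $(\psi,\psi'/k)$ from $v$ to $v'$, where $-\psi''+q\psi=k^2\psi$. Reversing the edge interchanges the diagonal entries. The functions $s_e,c_{ev}$ are entire.

For $q=0$ we have $U_e=U^0(e^{ikl_e})$, where $U^0(z)$ is the rotation matrix with cosine $(z+z^{-1})/2$ and sine $(z-z^{-1})/2i$. Fix $\rho$ and assume $\|q\|_{L_1}\le\rho$. Uniformly in $q$,
$$
U_e(k)=U^0(e^{ikl_e})+O\big(|k|^{-1}\exp(l_e|\operatorname{Im}k|)\big),\qquad |k|\ge1. \tag{2.1}
$$

Let $A(k)$ be the symmetric matrix on $V\cup\Gamma$ with diagonal entries $a_v=\sum_{e\ni v}c_{ev}/s_e$, entries $-1/s_e$ at the edges, and zeros elsewhere. For a continuous solution $\psi$, the sum of the outgoing derivatives at $v$ is $-k(A\psi)_v$. Write $A_{V'}$ for the principal submatrix on $V'\subset V$, and put
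$$
M=A_{\Gamma\Gamma}-A_{\Gamma V}A_V^{-1}A_{V\Gamma},\qquad S=\prod_es_e,\qquad \Delta_{V'}=S\det A_{V'},\qquad\Delta=\Delta_V .
$$
The transform $\hat f(k)=\int e^{ikt}f(t)\,dt$ turns $R^\infty$ into multiplication by $-kM(k)$.

The matrix $A$ is a sum of $2\times2$ blocks, one per edge. After multiplication by $s_e$, the entries and the determinant of a block become constants or entries of $U_e$. Hence *the product of $S$ and any minor of $A$ is a polynomial in the entries of the $U_e$, of degree at most one in each $U_e$.*

Choose $H\ge2$ so that $s_ee^{ikl_e}$, $a_v$ and $\det A_V$ are bounded and bounded away from zero for $\operatorname{Im}k\ge H-1$, uniformly in $q$. Let $\Pi=\{\operatorname{Im}k\ge H\}$, and let $\|\cdot\|_\Pi$ be the supremum norm on $\Pi$.

**Lemma 1.** *If $T>2L$, then $\|M-\tilde M\|_\Pi\le C\|R^T-\tilde R^T\|$.*

*Proof.* By (2.1), $k(M-\tilde M)$ is bounded in $\Pi$, so $\varepsilon=\|R^T-\tilde R^T\|$ is finite.

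The argument about minors, applied to $kA$ and $s_e/k$, shows that $\Delta$ and $k\Delta M$ are $k^{|E|-|V|}$ times entire functions of $k^2$. So $\Phi=k\Delta\tilde\Delta(M-\tilde M)$ is even and entire. It is $O(e^{2L|\operatorname{Im}k|})$, and is therefore the transform of an even distribution $\varphi$ supported in $[-2L,2L]$.

Let $f$ be smooth and supported in $(0,t_0)$, where $t_0=T-2L$. The factor $e^{2ikL}\Delta\tilde\Delta$ is bounded in $\Pi$, so it defines a causal operator which is bounded on $L_2(0,T)$. Hence $\|\varphi*f\|_{L_2(-\infty,t_0)}\le C\varepsilon\|f\|$. The reflection $t\mapsto t_0-t$ gives the same bound on $(0,\infty)$.

The support of $\varphi*f$ is bounded, so $|\Phi\hat f|\le C\varepsilon\|f\|$ on $\partial\Pi$. Taking for $f$ a fixed bump function multiplied by $e^{-ikt}$ and a unit vector, we get $|\Phi|\le C\varepsilon$ on $\partial\Pi$. The maximum principle completes the proof. ∎

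### 2.2. Gauge and invariants

Let $v\in V$, and direct its edges away from it. The transformations
$$
U_e\mapsto U_e\begin{pmatrix}t&0\\ t_e&t^{-1}\end{pmatrix}\quad(e\ni v),\qquad \sum_{e\ni v}t_e=0,
$$
multiply the $v$-th row and column of $A$ by $t$, and so preserve $M$. Taken over all $v\in V$, they form the *gauge group*. It acts on $SL_2^E$ and has dimension $2|E|-|\Gamma|$. It also preserves the functions
$$
y_e=s_e^2\prod_{v\in e\cap V}a_v\quad(e\in E),\qquad y_\gamma=a_\gamma\quad(\gamma\in\Gamma). \tag{2.2}
$$
The map $y=(y_i)_{i\in E\cup\Gamma}$ is a submersion wherever all $s_e$ and $a_v$ are nonzero. Each $Sy_i$ is a polynomial in the $s_e,c_{ev}$. For two potentials put
$$
\xi_i=\tilde y_i/y_i-1,\qquad Y_i=S\tilde Sy_i\xi_i .
$$
The vector $\xi$ is bounded and analytic in $\Pi$, and $\xi(\bar k)=\overline{\xi(k)}$. The vector $Y$ is entire and bounded in horizontal strips.

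Suppose that $\tilde A$ is close to $A$. A gauge transformation makes $\tilde a_v=a_v$ on $V$, and then $\tilde s_e=s_e(1+\xi_e)^{1/2}$ and $\tilde a_\gamma=a_\gamma(1+\xi_\gamma)$. Therefore
$$
\tilde M-M=\Lambda(A)\xi+O(|\xi|^2), \tag{2.3}
$$
where $\Lambda(A)$ is a linear map, rational in $A$. This holds locally uniformly where all $s_e$, $a_v$ and $\det A_V$ are nonzero. The same argument for large $\operatorname{Im}k$ shows that $y\equiv\tilde y$ implies $M\equiv\tilde M$.

## 3. Linearized problem

### 3.1. Variations and heights

In this section $U_e=U^0(z_e)$ with independent variables $z_e$. Let $\mathscr R=\mathbb C[z_e^{\pm1}]$, and let $\mathscr F$ be its field of fractions.

A *variation* $X=(\delta U_e)$ is a tangent vector to $SL_2^E$ at this point, with entries in $\mathscr F$. The symbol $\delta$ denotes the derivative along $X$. In the constant basis in which $U^0(z)=\operatorname{diag}(z,z^{-1})$, write
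$$
\delta U_e=\begin{pmatrix}b_ez_e&f_e\\ g_e&-b_e/z_e\end{pmatrix}.
$$
We use $b_e,f_e,g_e$ as coordinates and call $X$ *integral* if they lie in $\mathscr R$. A linear form on a subspace is *integral* if it maps the integral vectors of that subspace to $\mathscr R$. Put
$$
K=\{X:\delta M=0\},\qquad G=\{X:\delta y=0\}.
$$
By (2.3), $\delta M=\Lambda\,\delta\log y$, so $G\subset K$. We have $\dim G=2|E|-|\Gamma|$. The generators of the gauge group are independent, as one sees from their action on $a_v$ and then on $c_{ev}/s_e$. So they form a basis of $G$.

For $w\in\mathbb R^E$, the formula $|\sum c_nz^n|_w=\max_{c_n\ne0}\exp(n\cdot w)$ defines a non-Archimedean absolute value on $\mathscr F$. The terms on which the maximum is attained make up the *initial form*. Since $|s_e|_w=\|U_e\|_w=\exp|w_e|$, the following expressions define the same norm:
$$
\|X\|_w=\max_e\frac{\|\delta U_e\|_w}{\|U_e\|_w}
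=\max_e\Big\{|b_e|_w,\frac{|f_e|_w}{\exp|w_e|},\frac{|g_e|_w}{\exp|w_e|}\Big\}
=\max_{e,\,v\in e}\Big\{|\delta\log s_e|_w,\Big|\delta\frac{c_{ev}}{s_e}\Big|_w\Big\}. \tag{3.1}
$$
Exterior powers carry the corresponding weighted maximum norms. By Gaussian elimination, every flag of subspaces has an adapted basis which is orthogonal in the non-Archimedean sense.

If all $w_e$ are nonzero and of one sign, then $|a_v|_w=1$. In this case $X\mapsto\delta\log y$ has a right inverse of norm at most 1: take $\delta(c_{ev}/s_e)=0$ for $v\in V$.

A multivector *represents* a subspace $N$ if it is the exterior product of a basis of $N$. Let $\mathbf p$ be such a multivector whose coordinates lie in $\mathscr R$ and have no common factor. It is unique up to a monomial. Put $h(w)=\log\|\mathbf p\|_w$. In each closed orthant, $h$ is the maximum of finitely many integer linear forms. Moreover,
$$
h(w+w')\le h(w)+h(w')\quad\text{if $w,w'$ have disjoint supports.} \tag{3.2}
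$$

For a vector $u$ with positive entries, define the *height* of a nonzero multivector or scalar by
$$
\operatorname{ht}_u(\cdot)=\log\|\cdot\|_u+\log\|\cdot\|_{-u},
$$
and put $\operatorname{ht}_uN=\operatorname{ht}_u\mathbf p$. The zero subspace has height 0. The height of a polynomial is the width of its Newton polytope in the direction $u$. Thus any multivector with coordinates in $\mathscr R$ which represents $N$ has height at least $\operatorname{ht}_uN$.

**Lemma 2.** *Let $\varphi\ne0$ be an integral form on $N$. Then the contraction $\iota_\varphi\mathbf p$ has coordinates in $\mathscr R$ and represents $\ker\varphi$. If $\|\varphi\|_{\pm u}\le1$, then $\operatorname{ht}_u\ker\varphi\le\operatorname{ht}_uN$.*

*Proof.* Let $d$ be irreducible. The vectors of $N$ with coordinates in the discrete valuation ring $\mathscr R_{(d)}$ form a direct summand of $\mathscr R_{(d)}^{3|E|}$. This summand has a basis with exterior product $\mathbf p$. Hence $\iota_\varphi\mathbf p$ has no pole along $d$. An orthogonal basis of $N$ gives $\|\iota_\varphi\mathbf p\|\le\|\varphi\|\,\|\mathbf p\|$. ∎

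### 3.2. Chains

The ratio $c_{ev}/s_e$ tends to $-i$ as $z_e\to0$ and to $i$ as $z_e\to\infty$. So the leading term of $a_v$ cancels when exactly half of the variables at $v$ are large. We have to pass from small to large variables while avoiding such states.

Call $B\subset E$ *unbalanced* if no $v\in V$ meets exactly $\mu(v)/2$ edges of $B$. A *step* is a pair $(B,P)$, where $P$ is a simple path with no edges in $B$, such that:

- $B$ and $B\cup P$ are unbalanced;
- each inner vertex $v$ of $P$ meets exactly $\mu(v)/2-1$ edges of $B$.

A *chain* is a partition of $E$ into paths $P^1,P^2,\dots$ for which all $(P^1\cup\dots\cup P^{j-1},P^j)$ are steps. A chain read backwards is again a chain.

**Lemma 3.** *Any two edges with a common vertex lie in different paths of some chain.*

*Proof.* Take a discrete harmonic function on the graph with generic positive conductances and generic boundary values. It has different values at the ends of each edge. Indeed, for a given edge this holds when the conductances are concentrated on a boundary path through it. Direct the edges towards the larger values. This orientation is acyclic, and each $v\in V$ has an incoming and an outgoing edge.

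Given an unbalanced $B$, call $v\in V$ *pending* if $\mu(v)$ is even and $v$ meets fewer than $\mu(v)/2$ edges of $B$. Call it *critical* if it meets exactly $\mu(v)/2-1$ of them. We construct steps so that every pending vertex keeps an incoming and an outgoing edge outside $B$.

An edge outside $B$ is *spare* at its end $v$ if $v$ is not pending, or if another edge outside $B$ has the same direction at $v$. A pending vertex has at least three edges outside $B$. So at most one edge at any vertex is not spare.

Start at a non-critical vertex with an edge which is spare there, say an outgoing one. Follow outgoing edges outside $B$ through critical vertices, up to the first non-critical vertex $v'$. If the last edge is spare at $v'$, let $P$ be the path traversed. Otherwise $v'$ is pending and its other edges outside $B$ are outgoing and spare, and we start afresh from $v'$. By acyclicity the process ends. It yields a step which preserves our requirement.

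A starting point exists whenever $B\ne E$: follow edges outside $B$ backwards to a vertex that is not pending. So chains exist.

Finally, let two edges meet at $v$. For $B=\varnothing$ the vertex $v$ is not critical, and one of the two edges, $e$, is spare at $v$. Start from $v$ and $e$ until $e$ is used. Each path obtained in this way either avoids $v$ or begins with $e$ at $v$. Thus $e$ is used before all other edges at $v$. ∎

### 3.3. Reduction along a path

Let $N\subset K$, and let $(B,P)$ be a step. Let $w$ be positive on $B$, zero on $P$ and negative elsewhere, with rationally independent nonzero entries. The residue field of $|\cdot|_w$ is the field of fractions of $\mathscr R_P=\mathbb C[z_e^{\pm1}:e\in P]$. A bar denotes reduction to this field.

For $e\notin P$, multiply $f_e,g_e$ by $z_e$ or $z_e^{-1}$ so that (3.1) becomes the plain maximum norm. The coordinates belonging to these edges will be called *outer*.

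After division by a monomial, $\mathbf p$ has norm 1. Its reduction $\bar{\mathbf p}$ represents the reduction $\bar N$ of $N$. Its coordinates lie in $\mathscr R_P$ but may have a common factor. Norms and heights over $\mathscr R_P$ are defined as before, with weight 1 for the outer coordinates. The slope of $t\mapsto h(w+tu)$ then jumps at $t=0$ by $\operatorname{ht}_u\bar{\mathbf p}$.

**Lemma 4.** $\operatorname{ht}_u\bar{\mathbf p}\ge0$.

*Proof.* 1. *The reduced matrix.* For $\|X\|_w\le1$, the reductions of $A$ and $\delta A$ are block diagonal, by (3.1). A vertex outside $P$ gives a nonzero constant in $\bar A$. The block of $P$ is the matrix $A$ of the path $P$ itself, plus constant diagonal terms $\alpha_v$ that come from the other edges.

By the definition of a step, $\alpha_v=0$ at the inner vertices of $P$, and $\alpha_v\neq\pm i$ at its ends in $V$. The reduced variations of $\alpha_v$, of $\log s_e$ for $e\notin P$, and of $\log a_v$ for $v\notin P$ are $\mathbb C$-linear combinations of outer coordinates.

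Choose $\gamma\in\Gamma$, on $P$ if possible. Give the edges the lengths $|w_e|$. Let $\pi$ be the shortest path from $\gamma$ to $P$, stopped at its first vertex $r$ on $P$. It is unique by rational independence. If $\gamma\in P$, then $r=\gamma$.

The vertex $r$ cuts $P$ into paths $P_1,P_2$, of which $P_2$ may be empty. Let $U^j$ be the product of the transfer matrices along $P_j$ towards $r$. Put $o_j=(1,\alpha_v)^{\mathsf T}$ if $P_j$ starts at $v\in V$, and $o_j=(0,1)^{\mathsf T}$ if it starts in $\Gamma$. In the diagonalizing basis both components of $o_j$ are nonzero. Write
$$
U^jo_j=(d_j,d_j^*)^{\mathsf T},\qquad F_j=d_j^*/d_j,
$$
with $d_2=1$ and $F_2=0$ if $P_2$ is empty. For nonempty $P_j$, the polynomial $d_j$ is a combination of $\prod_{P_j}z_e$ and its inverse, with two nonzero coefficients. It is coprime to $d_j^*$, and $d_1$ is coprime to $d_2$.

Let $V'=V\setminus\{r\}$, and let $F$ be the $(r,r)$ entry of the Schur complement of $A_{V'}$ in $A$. Then
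$$
\bar F=F_1+F_2+\alpha_r=\frac d{d_1d_2},\qquad d\text{ coprime to }d_1d_2 .
$$
The initial form of $\Delta_{V'}$ is a monomial times $d_1d_2$.

2. *A linear form.* We construct a form
$$
\kappa=\delta(1/F)+2\eta/F \tag{3.3}
$$
such that $\bar\eta$ is a $\mathbb C$-linear combination of outer coordinates and $\iota_{\bar\kappa}\bar{\mathbf p}$ has coordinates in $\mathscr R_P$. If $r=\gamma$, then $F=M_{\gamma\gamma}$. We take $\eta=0$, and $\kappa$ vanishes on $K$.

Let $r\ne\gamma$. Denote by $M'$ and $J$ the entries $(\gamma,\gamma)$ and $(\gamma,r)$ of the same Schur complement. Then $M_{\gamma\gamma}=M'-J^2/F$. Expansion of the determinant gives
$$
J=-\sum_{\pi'}\Big(\prod_{e\in\pi'}s_e^{-1}\Big)\frac{\det A_{V'\setminus\pi'}}{\det A_{V'}}, \tag{3.4}
$$
where $\pi'$ runs over the simple paths from $\gamma$ to $r$. For $\|X\|_w\le1$, the minors and their variations have absolute value at most 1. The minors $\det A_{V'}$ and $\det A_{V'\setminus\pi}$ have absolute value 1. So the term with $\pi'=\pi$ dominates.

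Hence the initial form of $J$ is a monomial. Also, $\eta:=\delta\log J$ has the same reduction as
$$
-\sum_{e\in\pi}\delta\log s_e-\sum_{v\text{ inner in }\pi}\delta\log a_v . \tag{3.5}
$$

On $K$ we have $\kappa=J^{-2}\delta M'$. Both $\Delta_{V'}J$ and $\Delta_{V'}M'$ are polynomials in the entries of the $U_e$. Thus $(\Delta_{V'}J)^2\kappa$ is integral on $K$. By Lemma 2, $(d_1d_2)^2\iota_{\bar\kappa}\bar{\mathbf p}$ has coordinates in $\mathscr R_P$. By (3.3), so has $d^2\iota_{\bar\kappa}\bar{\mathbf p}$. Since $d$ and $d_1d_2$ are coprime, so has $\iota_{\bar\kappa}\bar{\mathbf p}$.

At $\pm u$ we have $|d_j|=\prod_{P_j}\|U_e\|$, whence $\|\delta F_j\|_{\pm u}\le1$. Moreover, $|\bar F|_{\pm u}=1$ because $B$ and $B\cup P$ are unbalanced. So $\|\bar\kappa\|_{\pm u}\le1$.

One of $\bar{\mathbf p}$, $\iota_{\bar\kappa}\bar{\mathbf p}$ represents $\bar N\cap\ker\bar\kappa$, and its height is at most $\operatorname{ht}_u\bar{\mathbf p}$. It remains to prove that
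$$
\text{every subspace of }\ker\bar\kappa\text{ has nonnegative height.} \tag{3.6}
$$

3. *Proof of (3.6).* We apply Lemma 2 over $\mathscr R_P$ repeatedly, until the zero subspace is reached. Forms which already vanish are skipped.

First pass to the kernel of all outer coordinates and all $b_e$. The equation $\bar\kappa=0$ becomes $\delta F_1=-\delta F_2$. The two sides have the coprime denominators $d_1^2$ and $d_2^2$, so $\delta F_1$ is integral. Pass to its kernel.

Now $\delta(U^jo_j)=\varphi_j\,U^jo_j$ for some linear forms $\varphi_j$. They are integral because $U^j\in SL_2(\mathscr R_P)$, and their norms are at most 1. Pass to their kernels.

Number the edges of $P_j$ consecutively, and write $z_{<i}$ and $z_{>i}$ for the products of the earlier and later variables. Both components of $o_j$ are nonzero, so $\delta U^jo_j=0$ gives
$$
\sum_if_i\,z_{>i}/z_{<i}=0,\qquad\sum_ig_i\,z_{<i}/z_{>i}=0 .
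$$
By (3.1), $|z_1f_1|_{-u}\le\|X\|_{-u}$. The first equation reads
$$
z_1f_1=-\sum_{i>1}\frac{f_i}{z_i\,(z_2\cdots z_{i-1})^2},
$$
and gives $|z_1f_1|_u\le\|X\|_u$. So we may pass to the kernel of $z_1f_1$, then of $z_2f_2$, and so on. The forms $g_i/z_i$ are treated in the same way. ∎

**Lemma 5.** *Let $P$ be a single edge with both ends in $V$, and let $\operatorname{ht}_u\bar{\mathbf p}=0$. Suppose that $\gamma_1,\gamma_2\in\Gamma$ lead to the same vertex $r$. Then the corresponding forms $\bar\eta_1,\bar\eta_2$ coincide on $\bar N$.*

*Proof.* Here $\bar\kappa_1-\bar\kappa_2=2(d_1/d)(\bar\eta_1-\bar\eta_2)$. If the assertion fails, then $\mathbf p_1=\iota_{\bar\kappa_1-\bar\kappa_2}\bar{\mathbf p}$ is nonzero. Its coordinates lie in $\mathscr R_P$ and are divisible by $d_1$.

The multivector $\mathbf p_2=\iota_{\bar\kappa_1}\mathbf p_1$ is the reduction of $-\iota_{\kappa_1}\iota_{\kappa_2}\mathbf p$. The comparison of denominators in part 2 above shows that its coordinates lie in $\mathscr R_P$. They are divisible by $d_1$, since $\bar\kappa_1$ has denominator $d^2$.

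One of $\mathbf p_1,\mathbf p_2$ represents a subspace of $\ker\bar\kappa_1$. By (3.6), its height is at least $\operatorname{ht}_ud_1>0$. But its height is at most $\operatorname{ht}_u\bar{\mathbf p}=0$. ∎

### 3.4. Subspaces of height zero

**Proposition 1.** *Let $l$ be rationally independent and $N\subset K$. Then $\operatorname{ht}_lN\ge0$. If $\operatorname{ht}_lN=0$, then $\dim N\le\dim G$.*

*Proof.* 1. *Convexity.* Take a chain, a vector $u\ge0$ and numbers $t_1\le t_2\le\cdots$. Put
$$
w_e(t)=u_e(t-t_j),\qquad e\in P^j. \tag{3.7}
$$
Then $t\mapsto h(w(t))$ is convex. For rationally independent $u$ and distinct rational $t_j$, this follows from Lemma 4 and the convexity of $h$ in each orthant. The general case follows by continuity. Comparing the slopes at $\pm\infty$ gives $h(l)+h(-l)\ge0$.

2. *The function $h$ in the case of equality.* Let $\operatorname{ht}_lN=0$. By rational independence, $h$ is an integer linear form near $l$ and near $-l$, and the two forms coincide. After dividing $\mathbf p$ by a monomial, we have $h=0$ near $\pm l$. By convexity, $h\ge0$ on the positive and negative orthants. Therefore
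$$
\mathscr C=\{u\ge0:\ h(u)=h(-u)=0\}
$$
is a closed convex cone with $l$ in its interior.

For $u$ in the interior of $\mathscr C$, the convex function $h(w(t))$ vanishes for large $|t|$, and hence everywhere. By continuity this holds for all $u\in\mathscr C$. Let $B=P^1\cup\dots\cup P^j$. Take $t_1=\dots=t_j=-1$ and the other $t_i$ equal to zero. This gives $h(u1_B)=h(-u1_{E\setminus B})=0$. Using also the reversed chain, we see that $\mathscr C$ is invariant under multiplication by $1_B$ and $1_{E\setminus B}$.

Let $Z$ be an atom of the Boolean algebra generated by all these sets $B$, over all chains. Then $\mathscr C$ contains a neighborhood of $l1_Z$ in $\mathbb R^Z$. By Lemma 3, the edges of $Z$ are pairwise disjoint. Since $\mu(v)\ge3$ on $V$, every pair $(B,\{e\})$ with $e\in Z$ and $B\subset Z\setminus\{e\}$ is a step.

Apply Lemma 4 with generic negative coordinates outside $Z$, and let these tend to zero. We find that $h\big(\sum_{e\in Z}l_e(t-t_e)1_e\big)$ is convex in $t$ for any $t_e$. As before, it vanishes identically. Taking one $t_e$ equal to $\mp1$ and the others equal to zero gives $h(\pm1_e)=0$.

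By (3.2), $h\le0$ everywhere. In particular, $h=0$ on the closed negative orthant.

3. *Relations at $z=0$.* It follows that, in the coordinates $b_e,z_ef_e,z_eg_e$, the multivector $\mathbf p$ is a polynomial in $z$ with $\mathbf p(0)\ne0$. The value $\mathbf p(0)$ represents a complex subspace $N_0$ with $\dim N_0=\dim N$. This subspace is the reduction of $N$ at every negative, rationally independent $w$.

The forms $\delta\log y_i$ are regular and independent at $z=0$. So it suffices to show that they vanish on $N_0$. For $y_\gamma$ this is the reduction of $\delta M_{\gamma\gamma}=0$. For a path $\pi$, put $\beta(\pi)=-\frac12\sum_{e\in\pi}\delta\log y_e$, regarded as a form on $N_0$.

(i) *If $\pi$ is a boundary path, then $\beta(\pi)=0$.* Let its ends be $\gamma,\gamma'$. Take $|w_e|$ small on $\pi$ and large elsewhere. The expansion (3.4) for $M_{\gamma\gamma'}$, with $V'=V$, shows that $\delta\log M_{\gamma\gamma'}$ reduces to $\beta(\pi)$.

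(ii) *Suppose that $v\in V$ cuts a boundary path into $\pi_1,\pi_2$ and has a neighbor $v'$ off this path. Then $\beta(\pi_1)=\beta(\pi_2)=0$.* If $v'\in\Gamma$, apply (i) to the three boundary paths made of $\pi_1$, $\pi_2$ and $vv'$.

Otherwise use the step $(\varnothing,\{vv'\})$, with $|w_e|$ small on $\pi_1\cup\pi_2$ and large on the other edges outside $P$. Both ends of the path lead to $r=v$. Since $h\le0=h(w)$, Lemma 4 gives $\operatorname{ht}_u\bar{\mathbf p}=0$. The form (3.5) for $\pi_j$ is $\beta(\pi_j)+\frac12\delta\log a_v$. So Lemma 5, at $z_{vv'}=0$, gives $\beta(\pi_1)=\beta(\pi_2)$. Now apply (i).

4. *Conclusion.* Given an edge $e=vv'$, take a boundary path $\pi_1e\pi_2$ through it with the fewest edges, where $\pi_1$ ends at $v$. We claim that $\beta(\pi_1)=0$. This is trivial if $v\in\Gamma$.

Otherwise $v$ has a third neighbor $x$, and $x\notin\pi_1$ by minimality. If $x\notin\pi_2$, apply (ii). If $x\in\pi_2$, consider the boundary path formed by $\pi_1$, the edge $vx$ and the final part of $\pi_2$. It avoids $v'$, so (ii) applies to it.

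By symmetry $\beta(\pi_2)=0$, and then (i) gives $\beta(e)=0$. ∎

**Corollary 1.** *If $l$ is rationally independent and $G\subsetneq N\subset K$, then $\operatorname{ht}_lN>0=\operatorname{ht}_lG$. The gauge generators are independent outside an algebraic subset of $(\mathbb C^*)^E$ of codimension at least 2.*

*Proof.* The generators are integral and have norms at most 1. So their exterior product has height at most 0. Since $\operatorname{ht}_lG\ge0$, both $G$ and the common factor of the coordinates of this product have height 0. That factor is therefore a monomial. The rest is Proposition 1. ∎

## 4. Lipschitz estimate

### 4.1. Small linear forms

**Lemma 6.** *Let $l$ be rationally independent and $G\subsetneq N\subset K$. There is an integral form $\varphi\ne0$ on $N$ which vanishes on $G$ and satisfies $\|\varphi\|_{\pm l}<1$.*

*Proof.* By weak approximation, $(N/G)^*$ has a basis $\varphi_1,\dots,\varphi_n$ which is orthogonal for both norms. For irreducible $d$, let $Q_d\subset(N/G)^*$ be the lattice of forms that are integral over $\mathscr R_{(d)}$. After dividing the basis by a polynomial, we have $Q_d\subset\bigoplus\mathscr R_{(d)}\varphi_i$ for all $d$. Let $n_d$ be the length of the quotient. It is zero for all but finitely many $d$.

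The contraction of $\mathbf p_N$ with all the $\varphi_i$ equals $\mathbf p_G\prod d^{-n_d}$, up to a monomial. Put $L_i=-\log\|\varphi_i\|_l-\log\|\varphi_i\|_{-l}$. Taking heights gives
$$
\sum_iL_i-\sum_dn_d\operatorname{ht}_ld=\operatorname{ht}_lN-\operatorname{ht}_lG>0. \tag{4.1}
$$

We seek $\varphi=\sum u_i\varphi_i$ with $u_i\in\mathscr R$. The conditions $\|\varphi\|_{\pm l}<1$ say that, for all exponents $\mathbf n$ of $u_i$, the number $l\cdot\mathbf n$ lies in a certain open interval of length $\max(L_i,0)$. Require also that $\operatorname{dist}(\mathbf n,\mathbb Rl)\le t$.

By Weyl's equidistribution theorem, such a truncated slab of thickness $a$ contains $(a+o(1))\,ct^{|E|-1}$ lattice points as $t\to\infty$, where $c=c(l)>0$. In units of $ct^{|E|-1}$ we thus have at least $\sum L_i+o(1)$ unknown coefficients.

Choose a composition series from $\bigoplus\mathscr R_{(d)}\varphi_i$ down to $Q_d$. It expresses the condition $\varphi\in Q_d$ as $n_d$ successive conditions $d\mid\psi(u)$. Here $\psi$ is a fixed linear form with coefficients in $\mathscr R[1/d]$, and $\psi(u)\in\mathscr R$ when the preceding conditions hold.

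Newton polytopes add under multiplication. So the exponents of $\psi(u)$ lie in a truncated slab of fixed thickness $a$ and radius $t+O(1)$. This slab supports the products of $d$ with all polynomials supported in a slab of thickness $a-\operatorname{ht}_ld$ and radius $t-O(1)$. So each condition costs at most $\operatorname{ht}_ld+o(1)$ units. By (4.1), a nonzero solution exists for large $t$. ∎

### 4.2. Limit solutions

Let $l$ be any length vector, and let $\omega$ lie in the unit torus $\mathbb T^E$. Substitute $z_e(k)=\omega_ee^{ikl_e}$ into the objects of Section 3. All zeros of $s_e$ and $a_v$ are then real.

A *limit solution* for $(l,\omega)$ is a meromorphic vector $\xi=(\xi_i)_{i\in E\cup\Gamma}$ with the following properties.

(a) It is bounded for $|\operatorname{Im}k|\ge1$, and the functions $S^2y_i\xi_i$ are entire and bounded for $|\operatorname{Im}k|\le1$.

(b) $\Lambda\xi=0$.

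(c) If the gauge generators are independent at $z(k_0)$, then near $k_0$ we have $\xi=\delta\log y$ for a holomorphic variation $X(k)$.

Define $\mathscr L$ as the set of $l$ such that, for every $\omega$, the only limit solution is zero.

**Proposition 2.** *The set $\mathscr L$ is open and contains all rationally independent length vectors.*

*Proof.* 1. Let $l$ be rationally independent, and let $\xi\ne0$ be a limit solution. The substitution embeds $\mathscr F$ in the field of meromorphic functions. Choose $N$ of least dimension such that $G\subset N\subset K$ and $\xi$ lies in the meromorphic span of $\delta\log y(N)$. This is possible by (b), and $N\ne G$.

Take $\varphi$ from Lemma 6 and regard it as a form on $\delta\log y(N)$. By minimality, the meromorphic function $f=\varphi(\xi)$ is not identically zero.

For either sign, $\varphi$ extends to $\mathscr F^{E\cup\Gamma}$ with coefficients of absolute value less than 1 at $\pm l$. Here we use the right inverse from §3.1. Hence, for some $c,H_1>0$,
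$$
|f(k)|\le Ce^{-c|\operatorname{Im}k|},\qquad|\operatorname{Im}k|\ge H_1. \tag{4.2}
$$
By (a), $f$ is an entire function, bounded in strips, divided by an exponential polynomial. In a strip, the latter has a bounded number of zeros per unit length, and is bounded below at any fixed distance from its zeros.

We show that the poles of $f$ have density zero. Extend $\varphi$ to all variations. For each irreducible $d$ in the denominator of this extension, there is another extension with no pole along $d$, by the direct summand property in Lemma 2. By (c) and Corollary 1, there is thus an algebraic set $Z$ of codimension at least 2 such that $f$ is holomorphic at $k$ whenever $z(k)\notin Z$.

Consider the compact set
$$
Z_1=\{\zeta\in\mathbb T^E:\ \zeta e^{ikl}\in Z\text{ for some }k\text{ with }|\operatorname{Re}k|\le1,\ |\operatorname{Im}k|\le H_1\}.
$$
It lies in a holomorphic image of $Z\times\mathbb C$, and hence in countably many complex submanifolds of dimension less than $|E|$. Each of these meets $\mathbb T^E$ in a null set. By unique ergodicity of the linear flow, the set of $x\in[-r,r]$ with $z(x)\in Z_1$ has measure $o(r)$. So $f$ has $o(r)$ poles in $|k|\le r$.

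By Jensen's formula, the mean of $\log|f|$ over $|k|=r$ is at least $-o(r)$. On circles that keep a fixed distance from the zeros of the denominator, (4.2) bounds this mean above by $-2cr/\pi+O(1)$. This is a contradiction.

2. Let $l^j\to l$, and let $\xi^j\ne0$ be limit solutions for $(l^j,\omega^j)$. Normalize them by $\sup_{|\operatorname{Im}k|\ge1}|\xi^j|=1$. After a real translation, which changes only $\omega^j$, we have $|\xi^j|\ge1/2$ at $i$ or at $-i$.

By the maximum principle, the functions $S^2y_i\xi^j_i$ form a normal family. A subsequence of $(\omega^j,\xi^j)$ therefore has a limit $(\omega,\xi)$, where $\xi\ne0$ satisfies (a) and (b).

For (c), take the variations $X^j$ in a fixed complement to the gauge generators. Then $X^j$ is determined by $\xi^j$ and converges on a small circle around $k_0$. Hence it converges inside the circle. So the complement of $\mathscr L$ is closed. ∎

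### 4.3. Estimate for the invariants

We return to potentials $q,\tilde q$ with $L_1$-norms at most $\rho$, and to the notation of Section 2. For $n=0,1,\dots$ and $t>0$ put $\chi(k)=\big(k/(1-ik/t)\big)^n$. This function is bounded in $\Pi$, and there $|\chi|\le|k|^n$ and $|\chi'/\chi|\le n/|k|$.

**Lemma 7.** *Let $l\in\mathscr L$. There is a constant $C$, independent of $q,\tilde q,n,t$, such that*
$$
\|\chi\xi\|_\Pi\le\max\Big\{C\|\chi(M-\tilde M)\|_\Pi,\ \ 2\sup_{k\in\partial\Pi,\ |k|\le C(n+1)}|\chi\xi|\Big\}. \tag{4.3}
$$

*Proof.* Suppose that (4.3) fails with $C=j$ for a sequence of data, $j\to\infty$. We omit the index $j$ on functions. There are points $k_j=x_j+iH$ with $|k_j|>j(n_j+1)$ and $|\chi\xi|(k_j)\ge\frac12\|\chi\xi\|_\Pi$.

By (2.1), $\varepsilon_j=|\xi(k_j)|\to0$. We may assume that $e^{ix_jl}\to\omega$. Then $U_e(x_j+k)$ and $\tilde U_e(x_j+k)$ tend locally uniformly to $U^0(z_e(k))$.

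Put $\xi^j(k)=\xi(x_j+k)/\varepsilon_j$. In $\Pi$ we have
$$
|\xi^j(k)|\le2|\chi(k_j)/\chi(x_j+k)|,
$$
and the right side tends to 2 locally uniformly. On $\partial\Pi$ it is at most
$$
2\max\{1,|k_j/(x_j+k)|\}^{n_j}\le C\exp\big(4(\operatorname{Re}k)^2\big).
$$
To see this, use $n_j\le|k_j|$ and consider $|\operatorname{Re}k|\le|k_j|/2$ and $|\operatorname{Re}k|>|k_j|/2$ separately. The same bounds hold in the lower half-plane by symmetry.

Apply the maximum principle to $e^{-4k^2}Y(x_j+k)/\varepsilon_j$ in the strip $|\operatorname{Im}k|\le H$. It follows that the functions $Y(x_j+k)/\varepsilon_j$ form a normal family in $\mathbb C$. Along a subsequence, $\xi^j\to\xi^\infty$ away from the zeros of the functions $S^2y_i$, and $|\xi^\infty(iH)|=1$.

We check that $\xi^\infty$ is a limit solution. It is bounded for $|\operatorname{Im}k|\ge H$, and the Phragmén–Lindelöf principle in the strip gives (a). Since (4.3) fails, $(M-\tilde M)(x_j+k)=o(\varepsilon_j)$ for $k\in\Pi$. So (2.3) gives (b).

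For (c), note that near a point where the generators are independent, the gauge orbits are the fibers of a holomorphic submersion $\Theta$. Wherever all $s_e,a_v$ are nonzero, $y$ is a locally biholomorphic function of $\Theta$. Hence $(\Theta(\tilde U)-\Theta(U))(x_j+k)/\varepsilon_j$ converges uniformly on a small circle around $k_0$, and therefore inside it. Lifting the limit by a holomorphic right inverse of $d\Theta$ gives $X(k)$.

This contradicts $l\in\mathscr L$. ∎

**Theorem 1.** *Let $l\in\mathscr L$ and $T>2L$. For all real $q,\tilde q$ with $L_1$-norms at most $\rho$,*
$$
\max_{i\in E\cup\Gamma}\|\tilde y_i/y_i-1\|_\Pi\le C\,\|R^T-\tilde R^T\|,
$$
*where $C$ depends only on $\Omega,T,\rho$. In particular, $R^T=\tilde R^T$ if and only if the functions (2.2) coincide.*

*Proof.* By Lemma 1, it suffices to bound $\|\xi\|_\Pi$ by $C\|M-\tilde M\|_\Pi$. Suppose that $\|M-\tilde M\|_\Pi/\|\xi\|_\Pi\to0$ along a sequence of pairs.

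The functions $Y/\|\xi\|_\Pi$ are uniformly bounded for $|\operatorname{Im}k|\le H$. So a subsequence of $\xi/\|\xi\|_\Pi$ converges locally uniformly in $\operatorname{Im}k>H-1$ to some $\zeta$ with $\|\zeta\|_\Pi\le1$. By (4.3) with $n=0$, we have $\zeta\ne0$.

Pass to the limit in (4.3) with $n,t$ fixed, and then let $t\to\infty$. This gives
$$
|k|^n|\zeta(k)|\le2\big(C(n+1)\big)^n,\qquad k\in\Pi,\quad n\ge0 .
$$
Taking $n$ proportional to $|k|$, we see that $\zeta$ decays exponentially on $\partial\Pi$. But a nonzero bounded analytic function in a half-plane has a convergent logarithmic integral. So $\zeta=0$, a contradiction. ∎

## 5. Recovery of the potential

### 5.1. Zeros and poles

We use the variable $\lambda=k^2$. The functions $\sigma_e=s_e/k$, $ka_v$ and $\xi$ depend only on $\lambda$. The zeros $\lambda_n$ of $\sigma_e$ are the Dirichlet eigenvalues of the edge $e$.

Let $\nu_n$ be the squared norm of the eigenfunction whose derivative at the end $v$ is 1. Then $kc_{ev}/s_e$ has residue $1/\nu_n$ at $\lambda_n$. The function $-ka_v$ is a Nevanlinna function, so its zeros and poles are real, simple and interlacing.

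For a disc $D$ with real center, let $\operatorname{ord}$ denote the number of zeros minus the number of poles in $D$. Thus $|\operatorname{ord}ka_v|\le1$.

**Lemma 8.** *Suppose that:*

1. *the functions $\sigma_e,\tilde\sigma_e,ka_v,k\tilde a_v$ have no zeros or poles on $\partial D$, and all $|\xi_i|<1$ there;*
2. *$\sum_e\operatorname{ord}\sigma_e\le1$, and $\operatorname{ord}\tilde\sigma_e\le1$ for each $e$;*
3. *each of the functions $ka_v,k\tilde a_v$ which has a pole in $D$ has order $-1$.*

*Then $\operatorname{ord}\tilde\sigma_e=\operatorname{ord}\sigma_e$ for all $e$.*

*Proof.* Put $n_v=\frac12(\operatorname{ord}ka_v-\operatorname{ord}k\tilde a_v)$. The argument principle for $1+\xi_i$ gives $n_\gamma=0$ on $\Gamma$ and
$$
\operatorname{ord}\tilde\sigma_e-\operatorname{ord}\sigma_e=n_v+n_{v'},\qquad e=vv'. \tag{5.1}
$$
By connectedness the $n_v$ are integers, so $n_v\in\{0,\pm1\}$. Suppose that $V_1=\{v:n_v\ne0\}$ is not empty.

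Let $v'\notin V_1$ be joined to $V_1$ by an edge $e$. By (5.1), one of $\sigma_e,\tilde\sigma_e$ vanishes in $D$. So one of $ka_{v'},k\tilde a_{v'}$ has order $-1$, and both do because $n_{v'}=0$. Thus $v'$ is an end of the unique edge $e_0$ with $\operatorname{ord}\sigma_{e_0}=1$.

A boundary path through a vertex of $V_1$ shows that $V_1$ has at least two outside neighbors. So these are exactly the two ends of $e_0$. Consequently, for $v\in V_1$ the function $ka_v$ has no pole in $D$, and $n_v=1$. By (5.1), no two vertices of $V_1$ are adjacent. A vertex of $V_1$ then has at most two neighbors, which is impossible.

So all $n_v$ vanish, and (5.1) gives the assertion. ∎

### 5.2. Uniqueness

**Theorem 2.** *Let $l\in\mathscr L$ and $T>2L$. Let $q,\tilde q\in L_1(\Omega)$ be real, with $q$ non-resonant. If $R^T=\tilde R^T$, then $q=\tilde q$.*

*Proof.* By Theorem 1, $\xi=0$. Lemma 8 applies to a small disc around any real point. So $\sigma_e$ and $\tilde\sigma_e$ have the same zeros, and hence coincide.

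Starting from $\Gamma$, formula (2.2) now gives $a_v=\tilde a_v$ for all $v$. By non-resonance, the residues of $ka_v$ give the numbers $\nu_n$ of each edge. By Marchenko's theorem [20], the sequences $\lambda_n,\nu_n$ determine the potential on the edge. ∎

**Corollary 2.** *Let $\Omega,\tilde\Omega$ be admissible graphs with the same labelled boundary, each with rationally independent lengths. Let $q$ be non-resonant, and suppose that the responses coincide for all $T$. Then an isometry $\Omega\to\tilde\Omega$ fixes $\Gamma$ and takes $q$ to $\tilde q$.*

*Proof.* The difference of the matrices $M$ for the zero potentials is almost periodic on $\partial\Pi$. By (2.1) it tends to zero, so it vanishes. We work with these two matrices.

The polynomials $\Delta$ and $\Delta M_{\gamma\gamma}$, $\gamma\in\Gamma$, have no common factor in $\mathscr R$ other than a monomial. Indeed, let $f$ be a common factor, and follow a generic line (3.7). Between the points $t_j$, the initial form of $\Delta$ is a monomial. At $t_j$ we use the notation of Lemma 4. If $r=\gamma$, the initial forms of $\Delta$ and $\Delta M_{\gamma\gamma}$ are the coprime polynomials $d_1$ and $d$, up to monomials. Otherwise $f$ divides both $\Delta$ and
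$$
(\Delta_{V'}J)^2=\Delta\cdot\Delta_{V'}M'-\Delta_{V'}\cdot\Delta M_{\gamma\gamma},
$$
whose initial forms $d$ and $(d_1d_2)^2$ are coprime. So $\log|f|_{w(t)}$ is affine in $t$, and $f$ is a monomial.

Thus $\Delta$ is the least common denominator of $M$. This remains true in the ring of exponential polynomials generated by the lengths of both graphs, which is free over $\mathscr R$. So $\Delta$ and $\tilde\Delta$ agree up to a unit, and so do the secular determinants $S\det A=\Delta\det M$.

The Laplacians with Kirchhoff conditions at all vertices are therefore isospectral. Such a spectrum determines a simple connected graph with rationally independent lengths and no vertices of valence 2, within this class [13], [14]. This gives an isometry.

If $e=\gamma v$, then $M_{\gamma\gamma}=-i-2i\big(1-2/\mu(v)\big)e^{2ikl_e}+\cdots$ as $k\to i\infty$. So $M_{\gamma\gamma}$ determines $l_e$, and the isometry respects the labels. Now apply Theorem 2. ∎

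### 5.3. Stability

We use the following consequence of the results of A. M. Savchuk and A. A. Shkalikov [21]. It corresponds to the smoothness indices $m+1$ and $1/4$ for the primitive of $q$.

**Proposition 3** (see [21]). *Let $q,\tilde q$ range over a bounded set of real functions in $H^m(0,l_e)$, and let $c_0$ be a sufficiently large constant. Put*
$$
x_n=\sqrt{\lambda_n+c_0}-\pi n/l_e,\qquad x_n'=(\lambda_n+c_0)\nu_n-l_e/2 .
$$
*Each of these sequences has the form $p(1/n)+O(n^{-m-1})$, uniformly in $q$, where $p$ is a polynomial of degree at most $m$ with bounded coefficients and $p(0)=0$. If $Q$ is the primitive of $q-\tilde q$ with mean zero, then*
$$
\|Q\|_{L_2}^2\le C\sum_nn^{1/2}\big(|x_n-\tilde x_n|^2+|x_n'-\tilde x_n'|^2\big).
$$

For either of the two sequences, and for large $N$, it follows that
$$
|x_n-\tilde x_n|\le CN^{-m-1}\ \text{ for }n\le N\quad\Longrightarrow\quad|x_n-\tilde x_n|\le C'N^{-m}/n\ \text{ for all }n. \tag{5.2}
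$$
Indeed, $p-\tilde p$ is $O(N^{-m-1})$ at the points $1/n$ with $N/2\le n\le N$. Hence it is $O(N^{-m}t)$ for $0\le t\le1/N$.

**Theorem 3.** *Let $\Omega$ be admissible, $l\in\mathscr L$, $T>2L$ and $\rho,\tau>0$. There is $b=b(\Omega,\rho,\tau)$ with the following property. Let $m\ge1$ be an integer. Let $q,\tilde q$ be real potentials with $L_1$-norms at most $\rho$ and edgewise $H^m$-norms at most $\rho_m$. If $q$ is $\tau$-separated, then*
$$
\|q-\tilde q\|_{L_2(\Omega)}\le C\,\|R^T-\tilde R^T\|^\theta,\qquad\theta=\Big(\frac m{m+b}\Big)^3 .
$$
*The constant $C$ depends only on $\Omega,T,\rho,m,\rho_m,\tau$ and the separation constant.*

*Proof.* We may assume that $\varepsilon=\|R^T-\tilde R^T\|$ is small and positive.

1. *Choice of discs.* Let $N$ be large, and let $\lambda_0=O(N^2)$ be real. Let $\mathscr Z$ consist of $0$ and all zeros and poles of $\sigma_e,\tilde\sigma_e,ka_v,k\tilde a_v$. By (2.1) and interlacing, any interval of length 2 contains fewer than $j_0$ points of $\mathscr Z$, where $j_0=j_0(\Omega,\rho)$.

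So for one of the radii $r=N^{-2\tau-10j}$, $1\le j\le j_0$, the annulus $N^{-4}r\le|\lambda-\lambda_0|\le N^4r$ misses $\mathscr Z$. Put $D=\{|\lambda-\lambda_0|<r\}$.

The real translates in $k$ of $S\tilde S$ and $S\tilde Sy_i$ form normal families with no zero limit. By Hurwitz's theorem, in the strip $|\operatorname{Im}k|\le H$ these functions are bounded below by a constant times a fixed power of $\min\{1,\text{distance to their zeros}\}$. The functions $Y$ and $S\tilde S(a_v-\tilde a_v)$ are entire and obey the maximum principle in the strip. Together with Theorem 1, this gives
$$
|\xi|\le C\varepsilon N^{b-1},\qquad|ka_v-k\tilde a_v|\le C\|a_v-\tilde a_v\|_\Pi\,N^{b-1}\qquad\text{on }\partial D, \tag{5.3}
$$
for some $b=b(\Omega,\rho,\tau)\ge1$.

Let $\varepsilon N^b\le1$. We check that Lemma 8 applies to $D$. Condition 1 follows from (5.3). Condition 2 follows from the separation of $q$ and the uniform gaps between the eigenvalues of a single edge.

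For condition 3, the partial fraction expansion gives
$$
kc_{ev}/s_e=\nu_n^{-1}(\lambda-\lambda_n)^{-1}+O(N^2),
$$
where $\lambda_n$ is the nearest eigenvalue and $c\le\nu_n^{-1}\le CN^2$. On $\partial D$, the poles inside $D$ contribute $\big(\sum\nu_n^{-1}\big)(\lambda-\lambda_0)^{-1}(1+o(1))$ to $ka_v$. The rest is $o(1/r)$. Rouché's theorem gives the order $-1$. The same holds for $k\tilde a_v$.

Since $\lambda_0$ was arbitrary, the eigenvalues of $q$ and $\tilde q$ on each edge are matched in order throughout this range. In particular, if $\lambda_0=\lambda_n$ is an eigenvalue of an edge $e_0$ and $n\le N$, then $D$ contains $\lambda_n$, $\tilde\lambda_n$ and no other Dirichlet eigenvalues.

2. *Eigenvalues.* Take $N=\varepsilon^{-1/(m+b)}$ and such a disc. By (5.3), $|\xi|\le CN^{-m-1}$ on $\partial D$. Put
$$
I_v=\frac1{2\pi i}\oint_{\partial D}(\lambda-\lambda_0)\,d\log\frac{\tilde a_v}{a_v}.
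$$
After integration by parts, the same integral of $d\log(1+\xi_i)$ is $O(N^{-m-1})$. Hence $I_\gamma=O(N^{-m-1})$ on $\Gamma$, and $I_v+I_{v'}=O(N^{-m-1})$ for every edge $vv'\ne e_0$.

By admissibility, every vertex is joined to $\Gamma$ by a path that avoids $e_0$. So all $I_v$ are $O(N^{-m-1})$. At an end $v$ of $e_0$, each of $ka_v,k\tilde a_v$ has one pole and no zeros in $D$, and thus $I_v=\lambda_n-\tilde\lambda_n$. By (5.2), on every edge and for all $n$,
$$
|x_n-\tilde x_n|\le C\varepsilon_1/n,\qquad|\lambda_n-\tilde\lambda_n|\le C\varepsilon_1,\qquad\varepsilon_1:=N^{-m}.
$$

3. *Norming constants.* The sum $\sum_n|\lambda_n-k^2|^{-1}$ is bounded on $\partial\Pi$. Therefore on this line
$$
\frac{\tilde s_e}{s_e}=\prod_n\frac{\tilde\lambda_n-k^2}{\lambda_n-k^2}=1+O(\varepsilon_1).
$$
Starting from $\Gamma$, formula (2.2) and Theorem 1 give $\|a_v-\tilde a_v\|_\Pi\le C\varepsilon_1$ for all $v$.

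Now construct the discs for $N_1=\varepsilon_1^{-1/(m+b)}\le N$. Integrating $ka_v-k\tilde a_v$ over $\partial D$ and using (5.3), we get $|\nu_n^{-1}-\tilde\nu_n^{-1}|\le CN_1^{-m-1}$ for $n\le N_1$. The same bound follows for $|x_n'-\tilde x_n'|$. By (5.2), $|x'_n-\tilde x'_n|\le CN_1^{-m}/n$ for all $n$.

4. *Interpolation.* On every edge, Proposition 3 gives
$$
\|Q\|_{L_2}\le CN_1^{-m}=C\varepsilon^{(m/(m+b))^2}.
$$
Since $Q$ is bounded in $H^{m+1}$, we have $\|q-\tilde q\|_{L_2}\le C\|Q\|_{L_2}^{m/(m+1)}$. This proves the theorem. ∎

### Comments

The set $\mathscr L$ and the constants are obtained by compactness, so they are not explicit. We do not know whether a generic potential is determined when $l\notin\mathscr L$. In particular, no claim is made about equilateral graphs.

Some condition on the position of the cycles is necessary: reversing the potential on a loop does not change the response. Admissibility has three uses above. It supplies the orientation in Lemma 3, the boundary paths in Proposition 1, and the two exits to the boundary in Section 5. The case of a general subgraph which has no boundary vertices and is attached at a single vertex is not settled here.
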